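# Universal partial cycles exist over every alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universal partial cycle is a De Bruijn cycle in which a wildcard symbol is allowed. Nontrivial examples were known only for even alphabet sizes, word lengths 4 and 8, and one wildcard per window. We construct them over every alphabet, for infinitely many word lengths, and with a number of wildcards per window that is linear in the word length. For alphabet size $a$, word length $n$, and $1\le d\le n/a^4$ wildcards per window, we show that the obvious divisibility condition is sufficient. When $a$ is a power of 2, we determine all possible word lengths. We also improve the general upper bound on $d$ from roughly $n-\sqrt n$ to $n-n/\log_2 n$.

## 1. Introduction

Let $A$ be an alphabet of size $a\ge2$, and let $\diamond\notin A$ be a wildcard, called a *diamond*. A *universal partial cycle*, or *upcycle*, for $A^n$ is a cyclic word over $A\cup\{\diamond\}$ such that every word of $A^n$ matches exactly one window of length $n$.

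The diamond positions of an upcycle are $n$-periodic [1, Lemma 14]. So every window has the same number $d$ of diamonds, called the *diamondicity*, and the upcycle has length $a^{n-d}$. We call it an *$(a,n,d)$-upcycle*. It is *nontrivial* if $0<d<n$.

Cutting an upcycle and repeating its first $n-1$ characters gives a universal partial word. For $a\ge3$, every nontrivial universal partial word arises this way [2, Theorem 4.8]. All our results therefore apply equally to universal partial words over non-binary alphabets.

Throughout, write
$$n=mk,\qquad\text{where $k$ is the largest divisor of $n$ coprime to $a$.}$$
An $(a,n,d)$-upcycle contains $da^{n-d}/n$ diamonds, so the condition $k\mid d$ is necessary.

### Previous results

Chen, Kitaev, Mütze and Sun [1] found the binary upcycle $(\diamond001\diamond110)$. Goeckner, Groothuis, Hettle, Kell, Kirkpatrick, Kirsch and Solava [2, Theorem 5.2] constructed $(a,4,1)$-upcycles for all even $a$. Fillmore, Goeckner, Kirsch, Martin and McGinnis [3] found $(2,8,1)$-upcycles by computer and deduced that $(a,8,1)$-upcycles exist for all even $a$.

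To my knowledge, these were the only nontrivial parameters known. In particular, it was open whether $d>1$ is possible ([2, Question 6.2]; see also [3]) and whether $a$ can be odd [4, Section 6].

On the negative side, [2] shows that a nontrivial binary upcycle requires $4\mid n$. It also proves the general bound $d<n-\sqrt{n-7/4}-1/2$ [2, Proposition 4.7]. Further nonexistence conditions appear in [3], but I know of no earlier lower bound on $n-d$ of larger order than $\sqrt n$.

### New results

Put $N_3=3^4$, $N_5=5^4$, and $N_p=p^3$ for primes $p\ge7$.

**Theorem 1.** Let $d\ge1$, and suppose that one of the following holds.

1. $a$ is even, $n=4^hr$ for positive integers $h,r$ with $(a,r)\ne(2,2)$, and $d\le(n-r)/3$.
2. An odd prime $p$ divides $a$, $N_p$ divides $n$, and $d\le n/N_p$.

Then an $(a,n,d)$-upcycle exists if and only if $k\mid d$.

For example, there are upcycles with parameters $(2,12,3)$, $(4,8,2)$, $(3,81,1)$, and $(2,16,d)$ for $1\le d\le5$. For even $a$ and $n=4^h$, there are upcycles of length $a^{(2n+1)/3}$, exponentially shorter than De Bruijn cycles.

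**Corollary 2.**

1. For every $a\ge2$ and $1\le d\le n/a^4$, an $(a,n,d)$-upcycle exists if and only if $k\mid d$.
2. If $a$ is even and $4\mid n$, a nontrivial upcycle for $A^n$ exists.
3. If $a$ is a power of 2, a nontrivial upcycle for $A^n$ exists if and only if $4\mid n$. One with $d=1$ exists if and only if $n\ge4$ is a power of 2.

**Theorem 3.** Every nontrivial $(a,n,d)$-upcycle has $m\ge4$ and
$$d\le n-\frac{n}{\log_2 m}\le n-\frac{n}{\log_2 n}.$$

Section 2 reduces existence to finding a connected set of words whose translates under a twisted shift partition $A^n$. Sections 3 and 4 construct such sets. Section 5 proves Theorem 3, and Section 6 proves Corollary 2.

Several ingredients have precedents. The binary twisted shift is the complemented cycling register, and joining the cycles of a shift register is a classical technique [6]. The summation maps below are of the type introduced by Lempel [7]. Lowering the diamondicity in Proposition 4 is analogous to the lifts of [3]. The recursion in Section 3 iterates, up to symmetry, a four-bit function of Ambainis [8].

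## 2. From connected sections to upcycles

Take $A=\mathbb Z_a$, and index the coordinates of $\mathbb Z_a^n$ by $\mathbb Z_n=\{0,\dots,n-1\}$. Two words are *adjacent* if they differ in exactly one coordinate. A set of words is *connected* if it induces a connected subgraph. Products of connected sets are connected. A coordinate is *free* for a set $S$ if changing that coordinate never affects membership in $S$.

The *twisted shift*
$$\sigma(x_0,\dots,x_{n-1})=(x_1,\dots,x_{n-1},x_0+1)$$
preserves adjacency. Its $n$th power adds 1 to every coordinate, and its order is $an$.

An *$M$-section* is a set $S\subseteq\mathbb Z_a^n$ such that $\sigma^MS=S$ and the sets $S,\sigma S,\dots,\sigma^{M-1}S$ partition $\mathbb Z_a^n$. Necessarily $M\mid an$.

**Proposition 4.** Let $S\subseteq\mathbb Z_a^n$ be a connected $M$-section, where every prime factor of $M$ divides $a$. Let $D_0\subsetneq\mathbb Z_n$ be a set of free coordinates for $S$ with $D_0+M=D_0$. Then an $(a,n,d)$-upcycle exists whenever $1\le d\le|D_0|$ and $k\mid d$.

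*Proof.* Put $q=am$. Since $M$ divides $an=qk$ and is coprime to $k$, we have $M\mid q$.

The set $D_0$ is invariant under translation by $\gcd(M,n)$, which divides $m$. Thus $D_0$ is a union of residue classes modulo $m$, each of size $k$. Let $D$ be the union of $d/k$ of these classes. Then $|D|=d$ and $D+q=D$.

**Step 1: refining the section.** A *block* is a set obtained from a word of $S$ by letting the coordinates in $D_0$ vary freely. Blocks are connected, partition $S$, and are permuted by $H=\langle\sigma^M\rangle$. Let $H'=\langle\sigma^q\rangle\le H$. This is the subgroup of order $k$ in $\langle\sigma\rangle$.

For a prime $p\mid a$, the subgroup of order $p$ in $\langle\sigma\rangle$ is generated by $\sigma^{an/p}$. This map adds $a/p\ne0$ to every coordinate, so it moves every block. The stabilizer of a block therefore has order coprime to $a$, and so lies in $H'$. Consequently $H/H'$ acts freely on the set of $H'$-orbits of blocks.

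Form a graph whose vertices are these $H'$-orbits, joining two if they contain adjacent words. This graph is connected because $S$ is.

Take a maximal connected set of vertices meeting each $H/H'$-orbit at most once. It meets every orbit. Otherwise some edge would join a represented orbit to an unrepresented one, and a translate of that edge would extend the set.

Let $T\subseteq S$ be the union of the blocks in the selected vertices. Then:

- $T$ is a $q$-section, because $\sigma^qT=T$ and the sets $\sigma^{Mj}T$, for $0\le j<q/M$, partition $S$.
- The coordinates in $D$ are free for $T$.
- Any two words of $T$ are linked within $T$ by steps to adjacent words and applications of $\sigma^{\pm q}$.

**Step 2: joining cycles.** Let $\mathcal T$ be the set of partial words obtained from words of $T$ by replacing the coordinates in $D$ by diamonds. Extend $\sigma$ to partial words by setting $\diamond+1=\diamond$. Since $D+q=D$, we have $\sigma^q\mathcal T=\mathcal T$. Hence $\sigma$ permutes
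$$\mathcal W=\bigcup_{t=0}^{q-1}\sigma^t\mathcal T.$$
Every word of $\mathbb Z_a^n$ matches exactly one member of $\mathcal W$.

Regard each $w\in\mathcal W$ as an arc from its prefix of length $n-1$ to its suffix of length $n-1$, treating $\diamond$ as an ordinary symbol. The head of $w$ is the tail of $\sigma w$. The resulting digraph therefore decomposes into closed trails, one for each $\sigma$-orbit. Each trail contains a member of $\mathcal T$.

If $w,w'\in\mathcal T$ differ only in coordinate $i$, then $\sigma^iw$ and $\sigma^iw'$ differ only in coordinate 0. They have the same head, so the trails of $w$ and $w'$ meet. By the third property of $T$, the digraph is connected.

It therefore has an Euler circuit. This circuit spells a cyclic partial word whose windows are the members of $\mathcal W$, each occurring once. That is an $(a,n,d)$-upcycle. ∎

### Tracks

For $n=Pr$, identify $\mathbb Z_a^n$ with $X^P$, where $X=\mathbb Z_a^r$, by splitting a word into its *tracks*
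$$u_j=(x_j,x_{j+P},\dots,x_{j+(r-1)P}),\qquad 0\le j<P.$$
Writing $\tau$ for the twisted shift on $X$, we have
$$\sigma(u_0,\dots,u_{P-1})=(u_1,\dots,u_{P-1},\tau u_0).$$
In particular, $\sigma^P$ acts as $\tau$ on every track.

Suppose that $\chi:X\to\mathbb Z_b$ satisfies $\chi(\tau u)=\chi(u)+1$. Then the map
$$\Phi_\chi:X^P\to\mathbb Z_b^P,\qquad \Phi_\chi(u)=(\chi(u_0),\dots,\chi(u_{P-1})),$$
commutes with the twisted shifts. So the preimage of an $M$-section under $\Phi_\chi$ is an $M$-section.

## 3. Even alphabets

**Lemma 5.** If $a$ is even and $(a,r)\ne(2,2)$, then $\mathbb Z_a^r$ has a connected 2-section.

*Proof.* For $r=1$, take the even letters. Now let $r\ge2$. The twisted shift $\tau$ increases the coordinate sum by 1, so every $\tau$-orbit has even length.

Put $o=0^r$ and $w=0^{r-2}10$. The orbit of $o$ consists of the words $c^i(c+1)^{r-i}$. Since $(a,r)\ne(2,2)$, the word $w$ is not in this orbit. Moreover, $w$ is adjacent to both $o$ and $\tau^2o=0^{r-2}11$. Hence the union of the $\tau^2$-orbits of $o$ and $w$ is connected, $\tau^2$-invariant, and disjoint from its image under $\tau$.

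Extend this union to a maximal set $V$ with these three properties. Suppose $V\cup\tau V\ne\mathbb Z_a^r$. Then some $x$ outside $V\cup\tau V$ is adjacent to it. Applying $\tau$ if necessary, we may assume that $x$ is adjacent to $V$. Adding the $\tau^2$-orbit of $x$ to $V$ preserves all three properties, a contradiction. ∎

**Proof of Theorem 1(1).** We show by induction on $h\ge0$ that, for $n=4^hr$, there are sets $S_h\subseteq\mathbb Z_a^n$ and $E_h\subseteq\mathbb Z_n$ such that:

- $S_h$ is a connected $(2\cdot4^h)$-section;
- the 2-section $V_h=\bigcup_t\sigma^{2t}S_h$ is connected;
- $E_h$ consists of $(n-r)/3$ free coordinates for $S_h$, and $E_h+4^h=E_h$.

Proposition 4, with $D_0=E_h$, then gives the result.

For $h=0$, use Lemma 5 and $E_0=\varnothing$.

For the inductive step, use four tracks in $X=\mathbb Z_a^n$. Let $\chi:X\to\mathbb Z_2$ equal 0 on $V_h$ and 1 on $\tau V_h$. Over $\mathbb Z_2$, the twisted-shift orbit of $\diamond001$ is
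$$\diamond001,\quad 001\diamond,\quad 01{\diamond}1,\quad 1{\diamond}11,\quad \diamond110,\quad 110\diamond,\quad 10{\diamond}0,\quad 0{\diamond}00.$$
These partial words cover each word of $\mathbb Z_2^4$ exactly once. Pulling back under $\Phi_\chi$ shows that $X\times V_h\times V_h\times\tau V_h$ is an 8-section.

Define
$$S_{h+1}=X\times S_h\times V_h\times\tau V_h.$$
This set is connected. The map $\sigma^8$ acts as $\tau^2$ on each track, and $\tau^2$ cyclically permutes the $4^h$ sets $\tau^{2t}S_h$ that partition $V_h$. Hence $S_{h+1}$ is an $(8\cdot4^h)$-section.

Next, $V_{h+1}$ is the preimage under $\Phi_\chi$ of the words matching $\diamond001$, $01{\diamond}1$, $\diamond110$, or $10{\diamond}0$. Those words form the cycle
$$1001,\ 0001,\ 0101,\ 0111,\ 0110,\ 1110,\ 1010,\ 1000.$$
Each fibre of $\Phi_\chi$ is a product of connected sets. Fibres over adjacent words are joined by an edge, because some edge joins $V_h$ to its complement. Thus $V_{h+1}$ is connected.

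Finally, put
$$E_{h+1}=\{4i:0\le i<n\}\cup\{4i+1:i\in E_h\}.$$
These coordinates are free for $S_{h+1}$. The set is invariant under translation by $4^{h+1}$, and its size is $n+(n-r)/3=(4n-r)/3$. ∎

## 4. Odd primes

Fix an odd prime $p$. We first find a section with a free coordinate, then use it to build a connected one, and finally pass to general $a$ and $n$.

### 4.1. A quadratic section

**Lemma 6.** There is a $p^2$-section $B\subseteq\mathbb Z_p^{p^2}$ for which coordinate 0 is free and every $x\in B$ satisfies
$$\sum_{j\in J}x_j=1,\qquad\text{where } J=\{0\le j<p^2:j\equiv\pm1\pmod p\}.$$

*Proof.* Working in $\mathbb Z_p$, define
$$y_j=\sum_{i=0}^{p-1}x_{j+ip}\quad(0\le j<p),\qquad y_p=y_0+1,\qquad z=\sum_{i,j=0}^{p-1}i\,x_{j+ip},$$
and
$$f=2z+\sum_{j=0}^{p-1}y_jy_{j+1}-y_0,\qquad g=y_1+y_{p-1}-1.$$
Let $B=\{x:f(x)=g(x)=0\}$. The equation $g=0$ is the required linear condition.

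Applying $\sigma$ replaces $(y_0,\dots,y_p)$ by $(y_1,\dots,y_p,y_1+1)$ and replaces $z$ by $z-y_0-1$. Therefore
$$f(\sigma x)-f(x)=-2(y_0+1)+\bigl[(y_0+1)(y_1+1)-y_0y_1\bigr]-y_1+y_0=-1.$$
In particular, $\sigma^p$ preserves $f$. It adds 1 to every $y_j$, so it adds 2 to $g$.

For any $x$, the condition $f(\sigma^tx)=0$ thus determines $t$ modulo $p$. Since $p$ is odd, the further condition $g(\sigma^tx)=0$ selects exactly one class modulo $p^2$. Hence $B$ is a $p^2$-section.

Adding $c$ to $x_0$ adds $c$ to $y_0$ and $y_p$, and leaves $z,y_1,\dots,y_{p-1}$ unchanged. It therefore preserves $g$ and adds $cg$ to $f$. So coordinate 0 is free for $B$. ∎

### 4.2. A line with disjoint translates

A *line in direction $i$* is a set obtained by letting coordinate $i$ vary and fixing all other coordinates.

**Lemma 7.** Let $r\ge7$ and $X=\mathbb Z_p^r$. There is a line $\ell$ in direction 0 whose translates $\tau^t\ell$, for $0\le t<pr$, are pairwise disjoint, and such that the complement $C$ of their union has these properties:

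(a) $C$ is connected.

(b) Every point of $C$ lies on a line contained in $C$.

(c) Every point of $X$ has a neighbour in $C$.

*Proof.* For $x\in X$, put $\delta_i=x_{i+1}-x_i$ for $0\le i<r-1$, and $\delta_{r-1}=x_0+1-x_{r-1}$. Read indices modulo $r$. The vectors $\delta$ that arise are exactly those with sum 1. The map $\tau$ rotates $\delta$. Adding $c$ to $x_{i+1}$ adds $(c,-c)$ to $(\delta_i,\delta_{i+1})$.

Take
$$\ell=\{(c,0,1,1,\dots,1):c\in\mathbb Z_p\}.$$
On this line, $(\delta_{-1},\delta_0,\delta_1)=(c,-c,1)$ and all other entries vanish. The support of $\delta$ is therefore $\{1\}$ or $\{-1,0,1\}$.

If $\tau^t\ell$ meets $\ell$, comparing supports gives $r\mid t$. Then $\tau^t$ adds $t/r$ to every coordinate, and comparing coordinate 1 gives $pr\mid t$. This proves disjointness.

Call $x$ *spread* if the support of its $\delta$ contains two indices at cyclic distance at least 3. The set $\Omega$ of spread points is contained in $C$.

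Every $x\in X$ lies on a line whose other points are all spread. If $x$ is spread, with witnesses $i,j$, vary a coordinate outside $\{i,i+1,j,j+1\}$. Otherwise choose $i$ with $\delta_i\ne0$. Then $\delta_{i+3}=0$, and any change of $x_{i+4}$ makes $\delta_{i+3}$ nonzero while preserving $\delta_i$.

This proves (b) and (c), and reduces (a) to showing that $\Omega$ is connected.

The set $\Omega$ is the union of the sets $\Omega_{ij}=\{x:\delta_i\ne0,\ \delta_j\ne0\}$ over pairs $i,j$ at cyclic distance at least 3. Each $\Omega_{ij}$ is isomorphic, as a graph, to
$$Q\times Q\times\mathbb Z_p^{r-4},\qquad Q=\{(u,v)\in\mathbb Z_p^2:u\ne v\}.$$
The set $Q$ is connected: its rows are cliques, and rows $u,u'$ are joined in any column $v\notin\{u,u'\}$. So each $\Omega_{ij}$ is connected.

Finally, every element of $\mathbb Z_p$ is a sum of two nonzero elements, so some $\delta$ with sum 1 has no zero entries. A corresponding point lies in every $\Omega_{ij}$. Hence $\Omega$ is connected. ∎

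### 4.3. A connected section

**Proposition 8.** For $N=N_p$, there is a connected $pN$-section $F\subseteq\mathbb Z_p^N$ for which coordinate 0 is free and on which no coordinate is constant.

*Proof.* Let $P=p^2$, and let $r$ be the least power of $p$ that is at least 7. Then $N=Pr$. Use $P$ tracks in $X=\mathbb Z_p^r$. Take $B,J$ from Lemma 6 and $\ell,C$ from Lemma 7. Call the translates of $\ell$ *special lines*.

Let $s:X\to\mathbb Z_p$ be the coordinate sum, and set
$$G_j=\Phi_s^{-1}(\sigma^{-j}B),\qquad j\in\mathbb Z_P.$$
These sets partition $X^P$ and satisfy $\sigma G_j=G_{j-1}$. Membership in $G_j$ does not depend on track $j$.

**Step 1: a partition into cells.** A *long cell* is a subset of some $G_j$ in which track $j$ ranges over $X$ and every other track is a fixed point of $C$. Long cells are pairwise disjoint, and their union contains $C^P$.

The complement of $C^P$ is partitioned into products $Y_0\times\dots\times Y_{P-1}$ in which $e\ge1$ factors are special lines and the others are single points of $C$. Call $e$ the *rank* of the product.

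A product of rank at least 2 meets no long cell. A product of rank 1, with its line in track $j$, is either contained in $G_j$ or disjoint from $G_j$. In the first case it lies in a long cell. In the second it meets no long cell. Call the products that meet no long cell *short cells*.

The long and short cells partition $X^P$. Each cell is connected, and $\sigma$ permutes the cells, preserving type and rank.

The action of $\langle\sigma\rangle$ on cells is free. Indeed, this group is cyclic of prime-power order $pN$, so every nontrivial subgroup contains $\sigma^N$. That map adds 1 to every coordinate, and every cell has a constant coordinate.

It follows that choosing one cell from each orbit gives a $pN$-section. We will make the union connected, choosing only cells whose factor in track 0 is $X$ or $\ell$. Coordinate 0 is then free.

**Step 2: long cells and short cells of rank 1.** From each orbit of long cells, choose any member whose factor in track 0 is $X$.

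Each orbit of short cells of rank 1 has exactly one member with $Y_0=\ell$, because the $pr$ translates of $\ell$ are distinct. Choose that member.

Every cell chosen so far contains $\ell\times\{v\}$ for some $v=(v_1,\dots,v_{P-1})\in C^{P-1}$. Put
$$W=\Bigl\{v\in C^{P-1}:\sum_{j\in J}s(v_j)\ne1\Bigr\}.$$
For $v\in W$, Lemma 6 shows that $\ell\times\{v\}$ misses $G_0$. It is therefore a chosen short cell. So the chosen cells contain $\ell\times W$.

We claim that $W$ is connected. For $j\in J$ and a line $\lambda\subseteq C$, let
$$W(j,\lambda)=\{v\in W:v_j\in\lambda\}.$$
Since $s$ is bijective on $\lambda$, each choice of the other tracks forbids exactly one point of $\lambda$. The permitted points form a clique. As $p\ge3$, any two choices have a common permitted point. Since $C^{P-2}$ is connected, $W(j,\lambda)$ is connected.

Fix distinct $j,j'\in J$. By Lemma 7(b), any two points of $W$ lie in sets $W(j,\lambda)$ and $W(j',\lambda')$, respectively. These sets intersect: first choose the tracks other than $j$, with $v_{j'}\in\lambda'$, and then choose a permitted $v_j\in\lambda$. This proves the claim.

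By varying a track in $J$ along a line in $C$, we also see that every point of $C^{P-1}$ belongs to $W$ or is adjacent to it. Hence the union of the cells chosen so far is connected.

No coordinate is constant on this union. Track 0 ranges over $X$ in a chosen long cell. In every other track, $W$ projects onto $C$, which is nonempty and invariant under adding 1 to all coordinates.

**Step 3: higher ranks.** We proceed by induction on the rank. We maintain that the union of the chosen cells is connected and that every chosen short cell has factor $\ell$ in track 0.

Consider an orbit of rank $e\ge2$, and take a member $Y$, with special lines in distinct tracks $i$ and $j$. By Lemma 7(c), choose points $c_i,c_j\in C$ adjacent to $Y_i,Y_j$, respectively. Replacing $Y_j$ by $\{c_j\}$, or replacing $Y_i$ by $\{c_i\}$, gives two products of rank $e-1$. Both are adjacent to $Y$.

At least one of them is a short cell. This is automatic for $e\ge3$. If $e=2$ and neither is short, the first lies in $G_i$ and the second in $G_j$. The point obtained by making both replacements then lies in $G_i\cap G_j$, a contradiction.

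Let $Y'$ be such a short cell, and let $\sigma^tY'$ be the member already chosen from its orbit. Choose $\sigma^tY$. It is adjacent to $\sigma^tY'$. It also has all the special-line factors of $\sigma^tY'$, including $\ell$ in track 0. This completes the induction.

The union $F$ of all chosen cells has the required properties. ∎

### 4.4. Proof of Theorem 1(2)

Let $p\mid a$ and $N=N_p\mid n$. Define the homomorphism
$$\Phi:\mathbb Z_a^n\to\mathbb Z_p^N,\qquad \Phi(x)_j=\sum_{i\equiv j\ (\mathrm{mod}\ N)}x_i\pmod p.$$
It is of the form $\Phi_\chi$, so $S=\Phi^{-1}(F)$ is a $pN$-section. The $n/N$ coordinates divisible by $N$ are free for $S$, and they form a set invariant under translation by $pN$. By Proposition 4, it remains to prove that $S$ is connected.

A path in $F$ lifts to a path in $S$ from any point above its start: at each step, change one coordinate in the relevant track. It therefore suffices to link any two points of $S$ in the same fibre.

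Write $\mathbf e_i$ for the unit vectors. For $x\in S$, the point $x+p\mathbf e_i$ lies in $S$ and is equal or adjacent to $x$.

Since $F$ is connected and coordinate $j$ is not constant on it, some edge of $F$ increases coordinate $j$ by an integer $c_j$ with $0<c_j<p$. Let $i,i'$ be coordinates in track $j$. Starting at any $x\in S$, do the following:

1. Lift a path from $\Phi(x)$ to the start of this edge.
2. Add $c_j\mathbf e_i$, and then subtract $c_j\mathbf e_{i'}$.
3. Undo the increments of the lifted path in reverse order.

This walk stays in $S$ and ends at $x+c_j(\mathbf e_i-\mathbf e_{i'})$.

Because $\gcd(c_j,p)=1$, the vectors $p\mathbf e_i$ and $c_j(\mathbf e_i-\mathbf e_{i'})$ generate $\ker\Phi$. Thus $S$ is connected. ∎

## 5. The upper bound

We use the projection form of Shearer's inequality [5]. Let $S$ be a nonempty subset of a finite product of finite sets. If $I_1,\dots,I_b$ are sets of factors covering every factor exactly $c$ times, then
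$$\rho(S)^c\le\prod_{i=1}^b\rho(\pi_{I_i}S).$$
Here $\pi_I$ denotes projection, and $\rho$ denotes density in the relevant product.

**Proof of Theorem 3.** Let $\mu$ be the least period of the diamond pattern. It divides both $n$ and $a^{n-d}$, so $\mu\mid m$. Let $K\subseteq\mathbb Z_\mu$ be the set of residues occupied by letters, and put $\kappa=|K|$. Then
$$1\le\kappa\le\mu-1,\qquad n-d=\kappa n/\mu.$$

For $t\in\mathbb Z_\mu$, let $S_t\subseteq A^n$ be the set of words matched by windows starting at positions congruent to $t$. These sets partition $A^n$, and each has density $1/\mu$. Split words into $\mu$ tracks. Membership in $S_t$ depends only on the tracks in $K-t$.

For $s\ne t$, put
$$I_{st}=(K-s)\cap(K-t),\qquad \rho_{t,s}=\rho(\pi_{I_{st}}S_t).$$
The projections of $S_s$ and $S_t$ to $I_{st}$ are disjoint. Otherwise, take $x\in S_s$ and $y\in S_t$ agreeing there. A word agreeing with $x$ on $K-s$ and with $y$ on $K-t$ would lie in both sets. Hence $\rho_{t,s}+\rho_{s,t}\le1$, and so
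$$\rho_{t,s}\rho_{s,t}\le\tfrac14.$$

For fixed $t$, each track in $K-t$ belongs to $I_{st}$ for exactly $\kappa-1$ values $s\ne t$. Applying Shearer's inequality to $\pi_{K-t}S_t$ gives
$$\mu^{-(\kappa-1)}\le\prod_{s\ne t}\rho_{t,s}.$$
Multiplying over $t$ yields $\mu^{-\mu(\kappa-1)}\le2^{-\mu(\mu-1)}$. Equivalently,
$$(\kappa-1)\log_2\mu\ge\mu-1.$$

Since $\kappa\le\mu-1$, this excludes $\mu=2$ and $\mu=3$, so $m\ge\mu\ge4$. It also gives $\kappa\log_2\mu\ge\mu$. Therefore
$$n-d=\frac{\kappa n}{\mu}\ge\frac n{\log_2\mu}\ge\frac n{\log_2m}.\qquad∎$$

## 6. Proof of Corollary 2, and remaining questions

**(1)** Suppose $k\mid d$ and $1\le d\le n/a^4$. Then $m=n/k\ge n/d\ge a^4$. Every prime factor of $m$ divides $a$, so $p^4\mid m$ for some prime $p\mid a$; otherwise $m\le a^3$.

If $p$ is odd, then $N_p\mid n$ and $d\le n/N_p$, so Theorem 1(2) applies. If $p=2$, Theorem 1(1) applies with $h=1$ and $r=n/4\ge4$, since then $(n-r)/3=n/4$.

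**(2)** Here $k\le n/4$. Apply Theorem 1(1) with $h=1$ and $d=k$. The only excluded pair is $(a,n)=(2,8)$, for which an upcycle with $d=1$ is given in [3, Theorem 3.1].

**(3)** If $a$ is a power of 2, then so is $m$. Theorem 3 forces $4\mid n$, and (2) gives the converse. Diamondicity 1 requires $k=1$, meaning that $n$ is a power of 2. In that case the upcycle in (2) has $d=1$. ∎

Some small parameter sets are not decided here, including $(5,5,1)$, $(6,6,1)$ and $(3,9,1)$. Question 6.3 of [2], which asks whether $d\le\varepsilon n$ for some fixed $\varepsilon<1$ and all large $n$, also remains open. Theorem 1 shows that any such $\varepsilon$ is at least $1/3$. Theorem 3 shows that $1-d/n$ is always at least $1/\log_2 n$.
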